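# Splitting of the Integer Quantum Hall Transition in Double-Layer and Multilayer Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ tunnel-coupled Landau levels with independent smooth random potentials in the strong magnetic field limit. We prove that any fixed tunneling $t>0$ gives $N$ separate plateau transitions, with localized states and a quantized Hall conductance between them. The transitions lie at the percolation thresholds of the local energy levels. For two layers we also locate the onset of the splitting, up to logarithms, at $t_*=\Gamma\ell/R_c$. Here $\Gamma$ is the level width, $\ell$ the magnetic length and $R_c$ the correlation length of the disorder. Above $t_*$ the splitting is of order $\Gamma$, even when $t\ll\Gamma$. Below $t_*$ it vanishes on the scale of $\Gamma$. In a network geometry the critical energies are found explicitly.

## I. INTRODUCTION

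In a single layer at strong field, electrons drift along equipotentials, and the Hall conductance changes near the energy at which these percolate [1]. Much of this picture has been proved. Combes and Hislop [2] and Wang [3] established localization away from the band centers. Germinet, Klein and Schenker [4] showed that each isolated band contains a delocalized energy.

Sørensen and MacDonald [5] asked what happens when two layers with uncorrelated disorder are coupled by uniform tunneling. Their Thouless numbers for short-range disorder indicated two extended state energies per Landau level, split by a little more than the clean tunnel splitting. Their network model for smooth disorder showed no splitting. For many layers, they knew of no argument against a collapse of the extended energies or the formation of an extended band.

The closest later work is that of Gramada and Raikh [6]. They found that crossings of equipotentials from different layers become adiabatic at the Landau-Zener scale $t_*=\Gamma\ell/R_c$. They argued that two percolation transitions, separated by an energy of order $\Gamma$, should then appear. The geometric picture used below is theirs. Their argument is heuristic, and for $t<t_*$ they describe it only as plausible. Multilayers have since been treated by network simulations, field theory and percolation arguments [7,8]. The rigorous results we know of, including recent work on Chern insulators [9], start from a spectral gap. There is no gap between two weakly coupled layers, since their subbands overlap.

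In this paper we prove the existence of the intermediate plateaus for any number of layers. We also prove a converse, which fixes the onset scale for two layers.

We measure lengths in units of $R_c$ and energies in units of $\Gamma$. The potential in layer $a=1,\dots,N$ is

$$V_a(x)=\sum_{i\in\mathbb Z^2}\omega_{a,i}\,u_i(x),\qquad u_i(x)=u(x-i).\tag{1.1}$$

The function $u\ge0$ is Lipschitz and compactly supported, with $\sum_iu_i=1$. The $\omega_{a,i}$ are independent and identically distributed on $[-1,1]$, with a density between two positive constants $p_-$ and $p_+$. Let $\kappa\ge1$ be a nonrandom bound on the Lipschitz constants of the $V_a$.

Let $h$ be the $N\times N$ matrix with entries $-t$ between adjacent layers. As in Ref. [5] we project on one Landau level, which here may have any fixed index. With $P$ the projection,

$$H=PMP,\qquad M(x)=\mathrm{diag}\big(V_1(x),\dots,V_N(x)\big)+h.\tag{1.2}$$

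The operator $H$ acts on $\operatorname{Ran}P\subset L^2(\mathbb R^2;\mathbb C^N)$. Functions of $H$ are extended by zero on the orthogonal complement.

We write $1_X$ for the indicator of a set $X$, $1_x$ for that of the unit cell centered at $x\in\mathbb Z^2$, and $\chi_I(H)$ for a spectral projection. Define

$$Q_I(x,y)=\mathbb E\,\sup_f\|1_xf(H)1_y\|,$$

where the supremum is over Borel functions $|f|\le1$ supported in $I$. This bounds the propagator at all times. We call $E$ *localized* if $Q_I(x,y)\le C(1+|x-y|)^{-10}$ for some open interval $I\ni E$, and *extended* otherwise. The Hall conductance $\sigma(E)$, in units of $e^2/h$, is the usual index [10,11], recalled in Sec. III B. Finally, put

$$g(t)=2t^{N-1}(2+4t)^{2-N},\qquad \mathcal L=\ln(1/\ell).$$

**Theorem.** *Let $N\ge2$. Let $E_c$ be the percolation threshold of $V_1$, and $E_k(t)$ that of the $k$th eigenvalue of $M(x)$. These do not depend on $\ell$, and $E_{k+1}(t)-E_k(t)\ge g(t)$. For $N=2$ there is $\delta>0$ such that*

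$$E_1(t)\le E_c-\delta,\qquad E_2(t)\ge E_c+\delta\qquad\text{for all }t\ge0.\tag{1.3}$$

*Set $E_0=-\infty$ and $E_{N+1}=+\infty$. For every $\epsilon\in(0,1)$ and $T>0$ there is $\ell_0>0$ such that the following hold for $\ell<\ell_0$ and $0\le t\le T$.*

*(a) If $g(t)\ge104\,\kappa\,\ell\mathcal L$, then every $E$ with $E_k(t)+\epsilon\le E\le E_{k+1}(t)-\epsilon$ is localized, and $\sigma(E)=k$.*

*(b) If $t\le\ell/\mathcal L^5$, then every $E$ with $|E-E_c|\ge\epsilon$ is localized, with $\sigma(E)=0$ below $E_c$ and $\sigma(E)=N$ above.*

*In both cases $Q_I(x,y)$ decays as a stretched exponential near the stated energies. Between any two localized energies with different $\sigma$ there is an extended energy.*

Thus for fixed $t>0$ the set of extended energies converges, as $\ell\to0$, to the $N$ distinct points $E_k(t)$. For two layers $g(t)=2t$. If $t=\ell^\alpha$ with $0<\alpha<1$, the extended energies converge to two points at least $2\delta$ apart. If $\alpha>1$, they converge to the single point $E_c$.

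Section II establishes the percolation properties of the local levels. Section III turns these into statements about $H$ and proves the theorem. Section IV treats a network geometry in which the $E_k$ are explicit. Section V summarizes and lists what remains open.

## II. SEMICLASSICAL ARGUMENTS

For small $\ell$ an electron at $x$ sees the eigenvalues $\lambda_1(x)\le\dots\le\lambda_N(x)$ of $M(x)$. A closed curve on which none of them is near $E$ acts as a barrier. We show that such curves are abundant unless $E$ is near a threshold. Everything in this section except level repulsion also applies to $N=1$.

*Level repulsion.* For $t>0$ the matrix $M(x)$ is a Jacobi matrix, so its eigenvalues are simple. The corner element of its resolvent is $\pm t^{N-1}/\det(M-z)$. Taking the residue at $\lambda_k$, with normalized eigenvector $\psi_k$, gives

$$\prod_{j\ne k}|\lambda_k-\lambda_j|=\frac{t^{N-1}}{|\psi_k(1)\psi_k(N)|}\ge2t^{N-1}.$$

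Each factor is at most $2+4t$. Hence

$$\lambda_{k+1}(x)-\lambda_k(x)\ge g(t)\quad\text{for all }x.\tag{2.1}$$

The function $g$ is increasing. The eigenvalues of $h$ are $e_k=-2t\cos[\pi k/(N+1)]$, and $|\lambda_k-e_k|\le1$.

*Percolation thresholds.* Let $\theta_n^<(E)$ be the probability that a path in $\{\lambda_k<E\}$ joins the unit cell at the origin to sup-distance $n$. Define $\theta_n^>(E)$ in the same way for $\{\lambda_k>E\}$.

We will modify configurations locally. To *lower* a variable means to resample it conditionally on lying in $[-1,-1+\delta_0]$, unless it is already there. *Raising* uses $[1-\delta_0,1]$. Both operations are monotone. Applied to a fixed finite set of variables, they produce a law bounded by a constant times the original law.

**Lemma 1.** *There is a number $E_k(t)$ with the following property. For $E<E_k$, $\theta^<_n(E)$ decays exponentially and $\lim\theta^>_n(E)>0$. For $E>E_k$ the roles are exchanged.*

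*Proof.* Let $X$ be the infimum, over the paths in question, of the maximum of $\lambda_k$ on the path. Then $\theta_n^<(E)=\Pr(X<E)$. The function $X$ is nondecreasing in each variable $\omega_j$, $j=(a,i)$. It increases by $s$ when all the variables do. So it is Lipschitz, with $\sum_j\partial_jX=1$ almost everywhere.

Call $j$ *pivotal* if the connection exists for $\omega_j=-1$ but not for $\omega_j=1$. For a test function $\phi\ge0$ write $\mathbb E\phi(X)=\sum_j\mathbb E[\phi(X)\partial_jX]$, and change variables from $\omega_j$ to $X$ in the $j$th term. This shows that $\theta_n^<$ is Lipschitz and that, almost everywhere,

$$p_-\sum_j\Pr(j\text{ pivotal})\le\frac{d\theta_n^<}{dE}\le p_+\sum_j\Pr(j\text{ pivotal}).\tag{2.2}$$

We now follow Ref. [13]. The OSSS inequality for product measures [12] concerns an event $A$ determined by a randomized algorithm that reads variable $j$ with probability $\delta_j$. It states that

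$$\Pr(A)[1-\Pr(A)]\le\sum_j\delta_j\Pr(\text{resampling }j\text{ changes }1_A).$$

Choose $m$ uniformly in $\{1,\dots,n\}$, and explore the components of $\{\lambda_k<E\}$ that meet the boundary of $[-m,m]^2$. A variable is read only if a nearby cell is connected to that boundary. Hence $\delta_j\le Cn^{-1}\sum_{m<n}\theta_m^<$, with $\theta_0^<=1$. On compact subsets of $(e_k-1,e_k+1)$ we also have $1-\theta_n^<\ge c$, by raising the variables near the origin. Therefore

$$\frac{d\theta_n^<}{dE}\ge c\,\frac{n\,\theta_n^<}{\sum_{m<n}\theta_m^<}.$$

Lemma 3.1 of Ref. [13] says that a bounded convergent sequence of increasing functions obeying this inequality has a threshold. Below it the sequence decays exponentially, and above it the limit is positive. Its proof only integrates the inequality, so Lipschitz regularity suffices. Call the threshold $E^<$, and define $E^>$ likewise for $\theta_n^>$.

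For any $s>0$, every square is crossed horizontally by $\{\lambda_k<E+s\}$ or vertically by $\{\lambda_k>E-s\}$. The two sets cannot both have exponential decay, so $E^<\le E^>$.

Suppose $E^<<E<E^>$. On a fine square grid, declare an edge open if $\lambda_k<E$ at its midpoint. Since $\lambda_k$ is uniformly Lipschitz, there are almost surely both an infinite open cluster and an infinite dual cluster. This bond percolation is periodic, ergodic and positively associated.

Each infinite cluster is unique. Indeed, for small $\delta_0$, lowering the variables near a large box opens that box, closes no edge, and changes only finitely many edges. If the number of infinite clusters were finite and at least two, this would reduce it with positive probability, contradicting ergodicity. If it were infinite, this would produce a cluster with at least three ends, which the Burton-Keane argument [14] excludes for stationary percolation on a planar lattice. Raising handles the dual clusters.

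But no periodic, positively associated planar bond percolation has both a unique infinite cluster and a unique infinite dual cluster (Sheffield [15]; Theorem 1.5 of Ref. [13]). Hence $E^<=E^>$. ∎

By (2.1), $E_{k+1}-E_k\ge g(t)$. Changing $t$ by $s$ moves each $\lambda_k$, and so each $E_k$, by at most $2|s|$. By compactness, the exponential decay at the levels $E_k(t)\pm\epsilon/2$ is uniform in $t\in[0,T]$.

*Splitting at vanishing tunneling.* The next proof uses the enhancement method of Aizenman and Grimmett [16].

**Lemma 2.** *For $N=2$, Eq. (1.3) holds.*

*Proof.* A given cell meets $\{V_1<E\}$ with probability at most $C(1+E)$. A Peierls bound then gives $E_c>-1$, and similarly $E_c<1$. Choose $\delta_0$ so that $E_c\in J=(-1+\delta_0,1-\delta_0)$.

For $E,E'\in J$, let $f_n(E,E')$ be the probability of the connection to distance $n$ inside $\{V_1<E\}\cap\{V_2<E'\}$. The derivation of (2.2) applies to each argument, with the sum restricted to the variables of the corresponding layer.

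Suppose $(1,i)$ is pivotal. Lower all the layer-1 variables whose bumps meet $\operatorname{supp}u_i$. Then $V_1<E$ on $\operatorname{supp}u_i$, and $V_1$ has not increased elsewhere. So the connection exists.

Let $Y$ be the union of the supports of the lowered bumps. Raise, one at a time, all the layer-2 variables whose bumps meet $Y$. At the end $V_2>E'$ on $Y$. Outside $Y$, $V_1$ is unchanged and $V_2$ has not decreased. The allowed set is thus contained in that of the original configuration with $\omega_{1,i}=1$, and the connection fails.

At some step, therefore, a layer-2 variable near $i$ was pivotal. Each intermediate law is bounded by a constant times the original one. Summing over $i$ and using (2.2), we obtain

$$\partial_Ef_n\le K\,\partial_{E'}f_n\quad\text{a.e. on }J^2,$$

with $K$ independent of $n$. So $f_n$ is nonincreasing in the direction $(1,-K)$.

Fix $E_*\in J$ with $E_*>E_c$. Take $\delta$ so small that $E_c-\delta\in J$ and $E_*-2K\delta\ge E_c+\delta$. Then

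$$f_n(E_c+\delta,E_c+\delta)\le f_n(E_c+\delta,E_*-2K\delta)\le f_n(E_c-\delta,E_*).$$

The last quantity decays exponentially, by Lemma 1 for $V_1$. Since $\lambda_2\ge\max(V_1,V_2)$ for every $t$, it follows that $E_2(t)\ge E_c+\delta$. Replacing $\omega$ by $-\omega$ gives the other inequality, after decreasing $\delta$ if necessary. ∎

*Barriers.* From now on $C$ and $c$ may depend on the model, $T$ and $\epsilon$, but not on $\ell$, $t$, $E$ or the size of a box.

**Lemma 3.** *Let $E_k+\epsilon\le E\le E_{k+1}-\epsilon$ and $0<\gamma\le\epsilon/4$. If $0<k<N$, assume also that $\gamma\le g(t)/4$. Let $S$ be a square of side at most $L$, with $L\ge1$. With probability at least $1-CL^2e^{-cR}$ there is a set $D\supset S$, contained in the $R$-neighborhood of $S$, such that*

$$\operatorname{dist}(E,\operatorname{spec}M(x))\ge\gamma\quad\text{whenever }\operatorname{dist}(x,\partial D)<\gamma/\kappa.$$

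*Proof.* The open sets $\{\lambda_k>E-2\gamma\}$ and $\{\lambda_{k+1}<E+2\gamma\}$ are disjoint by (2.1). For $k=0$ or $N$, one of them is absent. By Lemma 1, with the stated probability, all their components that meet $S$ have diameter at most $R$.

Let $D$ be the union of $S$ and these components. A point of $\partial D$ lies in neither open set, for otherwise its component would be one of those selected and the point would be interior to $D$. So $\operatorname{dist}(E,\operatorname{spec}M)\ge2\gamma$ on $\partial D$. The Lipschitz bound finishes the proof. ∎

## III. MICROSCOPIC RESULTS

### A. Method

The kernel of $P$ is a Gaussian times a Laguerre polynomial, so

$$|P(x,y)|\le C\ell^{-2}e^{-3|x-y|/\ell}.\tag{3.1}$$

Operator bounds drawn from kernel bounds below all use the Schur test.

Since $\|H\|\le2T+1$, we need only consider $|E|\le2T+3$. Put $b=2T+5$. For a box $\Lambda=\Lambda_L(x)=x+[-L/2,L/2)^2$ define

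$$M_\Lambda=1_\Lambda M+b\,1_{\Lambda^c},\qquad H_\Lambda=PM_\Lambda P,\qquad G_\Lambda=(H_\Lambda-E)^{-1}.$$

The spectrum of $H_\Lambda$ below $b$ is discrete. Boxes separated by more than $\operatorname{diam}\operatorname{supp}u$ give independent operators.

We first need a Wegner estimate in operator form.

**Lemma 4.** *For $L\ge1$ and an interval $I\subset(-\infty,b-1]$,*

$$\mathbb E\,\chi_I(H_\Lambda)\le CL^2|I|\;P1_\Lambda P.\tag{3.2}$$

*In particular, $\mathbb E\operatorname{Tr}\chi_I(H_\Lambda)\le CL^4\ell^{-2}|I|$.*

*Proof.* For $j=(a,i)$ let $B_j=(1_\Lambda u_i)^{1/2}|a\rangle\langle a|P$. At most $CL^2$ of these are nonzero, and $\sum_jB_j^\dagger B_j=P1_\Lambda P$.

Spectral averaging [17] states that $\int\|\chi_I(H_0+\omega B^\dagger B)B^\dagger\phi\|^2d\omega\le C|I|\,\|\phi\|^2$ for self-adjoint $H_0$ and bounded $B$. Hence, for nonrandom $\phi$,

$$\mathbb E\|\chi_I(H_\Lambda)B_j^\dagger\phi\|^2\le C|I|\,\|\phi\|^2.\tag{3.3}$$

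On $\operatorname{Ran}P$ we have

$$H_\Lambda-b=\sum_jB_j^\dagger B_j(\omega_j-b+h).\tag{3.4}$$

Also $\|\chi_I(H_\Lambda)\psi\|\le\|\chi_I(H_\Lambda)(H_\Lambda-b)\psi\|$. The Cauchy-Schwarz inequality and (3.3) give

$$\mathbb E\|\chi_I(H_\Lambda)\psi\|^2\le CL^2|I|\sum_j\big(\|B_j\psi\|^2+\|B_jh\psi\|^2\big).$$

Since $h$ is bounded and commutes with $P1_\Lambda P$, this is (3.2). Finally, $\operatorname{Tr}P1_\Lambda P=NL^2/2\pi\ell^2$. ∎

The next lemma converts a classical barrier into decay of the Green's function, in the spirit of Ref. [2]. It needs a local gap only of order $\ell$.

**Lemma 5.** *Let $G=G_\Lambda$, with $\|G\|\le1/\eta$ and $\eta\le\ell$. Let $D$ be a bounded Borel set, $Z_r=\{x:\operatorname{dist}(x,\partial D)<r\}$, and $X$ a set disjoint from $D\cup Z_r$. Then*

$$\|1_DG1_X\|\le C\eta^{-1}\|1_{Z_r}G1_X\|+C\eta^{-2}e^{-r/\ell}.\tag{3.5}$$

*There is also a constant $C_0$ with the following property. Suppose that $\operatorname{dist}(Z_r,\Lambda^c)\ge1$, and that $\operatorname{dist}(E,\operatorname{spec}M(x))\ge\gamma\ge C_0\ell$ on $Z_r$. Then*

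$$\|1_DG1_X\|\le C\eta^{-2}e^{-r/2\ell}.\tag{3.6}$$

*Proof.* Let $\psi=G1_X\phi$ with $\|\phi\|=1$, and let $A=P(M_\Lambda-E)P$. From $A\psi=P1_X\phi$ and $GA=P$ we get

$$1_D\psi=G1_DP1_X\phi+G[A,1_D]\psi+[1_D,P]\psi.$$

The kernels of $A$ and $P$ are bounded by $C\ell^{-2}e^{-2|x-y|/\ell}$. The kernels of the commutators vanish unless the segment from $x$ to $y$ meets $\partial D$. Hence both commutators, restricted to functions supported outside $Z_r$, have norm at most $Ce^{-r/\ell}$. The same bound holds for $1_DP1_X$. This proves (3.5).

Next, $P\psi=\psi$ and $A\psi=P1_X\phi$ give the pointwise identity

$$[M_\Lambda(x)-E]\psi(x)=(P1_X\phi)(x)+\int P(x,y)\,[M_\Lambda(x)-M_\Lambda(y)]\,\psi(y)\,dy.$$

For $x\in Z_r$ we have $\|M_\Lambda(x)-M_\Lambda(y)\|\le C|x-y|$ for all $y$. Let $w(x)=\exp[\operatorname{dist}(x,Z_r^c)/\ell]$. Then $w=1$ outside $Z_r$, and $w(x)\le w(y)e^{|x-y|/\ell}$. Multiplying the identity by $1_{Z_r}w$ and using (3.1) gives

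$$\gamma\|1_{Z_r}w\psi\|\le C+C_1\ell\big(\|1_{Z_r}w\psi\|+\|\psi\|\big),$$

where we may take $C_1\ge1$. With $C_0=2C_1$ it follows that $\|1_{Z_r}w\psi\|\le C/\eta$. Since $w\ge e^{r/2\ell}$ on $Z_{r/2}$, applying (3.5) with $r/2$ gives (3.6). ∎

Call $\Lambda=\Lambda_L(x)$ *$\eta$-good* at the energy $E$ if

$$\|G_\Lambda\|\le1/\eta,\qquad\|1_{\Lambda_{L/3}(x)}G_\Lambda1_{\Lambda^c}\|\le\eta.$$

We call $\Lambda_{L/3}(x)$ the *core* of the box. The following is a multiscale analysis in the manner of Refs. [18]. We give the proof because $H$ is nonlocal and the dependence on $\ell$ matters.

**Lemma 6.** *There is an absolute constant $q_0>0$ such that the following holds for small $\ell$. Let $L_0\in3\mathbb N$ satisfy $\operatorname{diam}\operatorname{supp}u<L_0\le\ell^{-1/4}$. Suppose that, at each $E$ in a compact interval $I$, the box $\Lambda_{L_0}(0)$ is $\ell^4$-good with probability at least $1-q_0$. Then*

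$$Q_I(x,y)\le C'e^{-c'|x-y|^\zeta},\qquad\zeta=\ln(3/2)/\ln120.\tag{3.7}$$

*The constants $C',c'$ may depend on $\ell$ and $L_0$, but not on $t$ or $I$.*

*Proof.* Put $n_0=360^2$, $q_0=(2n_0^2)^{-2}$, and

$$L_m=120^mL_0,\qquad\eta_m=\ell^{4(3/2)^m},\qquad q_m=q_0^{(3/2)^m}.$$

We show by induction that, at fixed $E$, a box of side $L_m$ fails to be $\eta_m$-good with probability at most $q_m$. By magnetic translation invariance, this probability is the same for all centers in $\mathbb Z^2$.

*Induction step.* Write $L=L_m$ and $\eta=\eta_m$. For small $\ell$ we have $e^{-L/\ell}\le\eta^7$ for all $m$. Let $\Lambda'=\Lambda_{120L}(0)$ and assume $\|G_{\Lambda'}\|\le\eta^{-3/2}$. For $x\in(L/3)\mathbb Z^2$ set

$$a(x)=\|1_{\Lambda_{L/3}(x)}G_{\Lambda'}1_{\Lambda'^c}\|.$$

Let $\Lambda=\Lambda_L(x)$ be good, with $\Lambda_{3L}(x)\subset\Lambda'$. We use the two resolvent identities

$$G_{\Lambda'}=G_\Lambda-G_\Lambda1_{\Lambda^c}(M_{\Lambda'}-b)G_{\Lambda'},\qquad(b-E)G_\Lambda=P-G_\Lambda1_\Lambda(M-b)P.$$

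The second, with (3.1), shows that the block of $G_\Lambda$ between the core and $\Lambda_{3L}(x)^c$ has norm at most $C\eta^{-1}e^{-L/\ell}$. The box $\Lambda_{3L}(x)$ consists of 81 cores. The first identity therefore gives

$$a(x)\le C\eta\max_{|y-x|_\infty\le4L/3}a(y)+C\eta^4.\tag{3.8}$$

Let $D$ be the square centered at the origin with half-side $25L$ or $45L$. Suppose that all the small boxes centered within sup-distance $8L$ of $\partial D$ are good. We can then apply (3.8) five times and finish with $a\le\eta^{-3/2}$. This gives $a(x)\le C\eta^{7/2}$ for every core within distance $L$ of $\partial D$. Equation (3.5) with $r=L$ yields

$$\|1_DG_{\Lambda'}1_{\Lambda'^c}\|\le C\eta^2\le\eta^{3/2}.$$

As $D$ contains the core of $\Lambda'$, the large box is $\eta_{m+1}$-good.

The two choices of $D$ involve independent families of at most $n_0$ boxes each. With Lemma 4, the probability of failure is at most

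$$(n_0q_m)^2+CL_{m+1}^4\ell^{-2}\eta_{m+1}.$$

The first term is at most $q_{m+1}/2$ by the choice of $q_0$. The second is at most $C\,120^{4(m+1)}\ell^{(3/2)^{m+1}}$, which is below $q_{m+1}/2$ for all $m$ when $\ell$ is small. This completes the induction.

*From one energy to an interval* (compare Ref. [19]). Let $2L_m\le|x-y|_\infty<2L_{m+1}$ and $s=q_m^{1/8}$. Divide $I$ into at most $Cs^{-4}$ intervals $\Delta$ of length at most $s^4$, and choose $E_\Delta\in\Delta$.

Consider the independent boxes of side $L_m$ centered at $x$ and $y$. Both are good at every $E_\Delta$, except with probability $Cs^4$. No $E_\Delta$ is within $s$ of both spectra, except with probability $CL_m^8\ell^{-4}s$. To see the latter, condition on one box and apply Lemma 4 to the other near each eigenvalue of the first.

Suppose $E_\Delta$ is at least $s$ from the spectrum of the box $\Lambda$ at $x$. The identity

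$$1_xP=1_xG_\Lambda(E_\Delta)(H-E_\Delta)-1_xG_\Lambda(E_\Delta)1_{\Lambda^c}(M-b)P$$

gives $\|1_x\chi_\Delta(H)\|\le s^3+C\eta_m\le Cs^3$. Let $I_x$ be the union of these $\Delta$. Then

$$\|1_x\chi_{I_x}(H)\|^2\le\sum_\Delta\|1_x\chi_\Delta(H)\|^2\le Cs^2.$$

The same bound holds at $y$ on $I\setminus I_x$. So $\|1_xf(H)1_y\|\le Cs$ for all admissible $f$. Including the exceptional events, $Q_I(x,y)\le CL_m^8\ell^{-4}q_m^{1/8}$, which implies (3.7). ∎

### B. Results

We verify the hypothesis of Lemma 6 in the two regimes, with $\eta=\ell^4$. Doing so with $\epsilon/2$ in place of $\epsilon$ covers a neighborhood of each energy in the theorem.

*Adiabatic tunneling, case (a).* Take $\gamma=26\kappa\ell\mathcal L$. Then $\gamma\le g(t)/4$, and $C_0\ell\le\gamma\le\epsilon/4$ for small $\ell$.

Apply Lemma 3 to the core of $\Lambda_{L_0}(0)$, with $R=L_0/6$. For a large $L_0$ independent of $\ell$, the barrier exists with probability at least $1-q_0/2$. By Lemma 4, $\|G_\Lambda\|\le1/\eta$ except with probability $CL_0^4\ell^2$.

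On these events we use (3.6) with $r=\gamma/\kappa=26\ell\mathcal L$. It bounds the block from the core to $\Lambda^c$ by $C\ell^{-8}\ell^{13}\le\eta$. So the box is good.

*Weak tunneling, case (b).* The level spacing in a unit cell is of order $\ell^2$, so a direct norm estimate would require $t\ll\ell^2$. The independence of the layers improves this to $t\ll\ell$.

Let $n=\lceil12\mathcal L\rceil$, $R=\lceil\mathcal L^{1/4}\rceil$ and $L=L_0=3(n+1)R$, so that $L\le C\mathcal L^{5/4}$. Let $G_0=\bigoplus_aG_a$ be the resolvent of $H_\Lambda$ at $t=0$. Let $\mathcal E$ be the event that $\|G_0\|\le1/\eta$ and $\|G_\Lambda\|\le1/\eta$. By Lemma 4, $\Pr(\mathcal E)\to1$ as $\ell\to0$.

Define

$$\mathcal K=|G_0|^{1/2}\,1_\Lambda h\,|G_0|^{1/2}.$$

On $\mathcal E$ we have $|G_a|=F_a:=F(H_{\Lambda,a})$, where $H_{\Lambda,a}$ is the single-layer box operator and

$$F(\lambda)=\frac1{\max(|\lambda-E|,\eta)}\le1+\int_\eta^1\chi_{[E-s,E+s]}(\lambda)\,\frac{ds}{s^2}.$$

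By (3.2), $\|\mathbb EF_a\|\le CL^2\mathcal L$. Let $A_\Lambda=P1_\Lambda P$ in one layer. Since $h$ joins only different layers, and these are independent,

$$\mathbb E\big[1_{\mathcal E}\|\mathcal K\|_2^2\big]\le t^2\sum_{|a-a'|=1}\operatorname{Tr}\big[(\mathbb EF_a)A_\Lambda(\mathbb EF_{a'})A_\Lambda\big]\le C\,\frac{t^2}{\ell^2}L^6\mathcal L^2\le C\mathcal L^{-1/2}.\tag{3.9}$$

Here $\|\cdot\|_2$ is the Hilbert-Schmidt norm, and we used $\operatorname{Tr}A_\Lambda^2\le L^2/2\pi\ell^2$. Thus $\|\mathcal K\|\le1/2$ with probability tending to one. In that case the series

$$G_\Lambda=\sum_{m\ge0}(-G_01_\Lambda h)^mG_0\tag{3.10}$$

converges, and its $m$th term has norm at most $2^{-m}/\eta$. The terms with $m\ge n$ contribute at most $2^{1-n}/\eta\le\eta/2$.

For the other terms, consider the nested squares $S_j=\Lambda_{L/3+2jR}(0)$, $0\le j\le n$. Apply Lemma 3 to each single layer and each $S_j$ with $j<n$, taking $\gamma=\epsilon/4$ and width $R-2$. All these barriers exist except with probability $CnL^2e^{-cR}\to0$. Then (3.6) gives

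$$\|1_{S_j}G_01_{S_{j+1}^c}\|\le\tau:=C\eta^{-2}e^{-c/\ell}.$$

The operator $1_\Lambda h$ commutes with every $1_{S_j}$ and has norm at most one. In the $m$th term of (3.10), insert $1=1_{S_j}+1_{S_j^c}$ after the $j$th factor $G_0$. For $m<n$, the block from the core $S_0$ to $\Lambda^c$ is then at most $(m+1)\tau\eta^{-m}$. The sum of these bounds is at most $e^{C\mathcal L^2-c/\ell}\le\eta/2$.

So the box is good with probability tending to one. This proves the localization statements in both (a) and (b).

*Hall conductance.* Let $\Pi=\chi_{(-\infty,E]}(H)$. Let $U$ multiply the cell at $x$ by $e^{i\varphi(x)}$, where $\varphi(x)$ is the polar angle of $x-(\tfrac12,\tfrac12)$. If $[U,\Pi]$ is in the Schatten class $S_3$, then $\Pi U\Pi$ is Fredholm on $\operatorname{Ran}\Pi$, with index $\pm\operatorname{Tr}(\Pi-U\Pi U^\dagger)^3$. This integer is $\sigma(E)$. We choose the orientation so that one filled Landau level has index 1 [10].

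Suppose $E$ is localized, with interval $I$. Write $\Pi$ as a smooth function of $H$ plus a bounded function supported in $I$. All iterated commutators of $H$ with the position are bounded, by (3.1). So the blocks of the smooth part decay faster than any power, and

$$\mathbb E\|1_x\Pi1_y\|_3^3\le C\ell^{-2}\,\mathbb E\|1_x\Pi1_y\|\le C'(1+|x-y|)^{-10}.$$

As in Ref. [11], decompose $[U,\Pi]$ according to $d=x-y$ and use $|e^{i\varphi(x+d)}-e^{i\varphi(x)}|\le C|d|/(1+|x|)$. This gives

$$\big(\mathbb E\|[U,\Pi]\|_3^3\big)^{1/3}\le C\sum_d|d|\,\big(\mathbb E\|1_d\Pi1_0\|_3^3\big)^{1/3}<\infty.\tag{3.11}$$

A lattice translation changes $U$ by a function vanishing at infinity, and so changes $PUP$ by a compact operator. By ergodicity the index is almost surely constant.

We claim that $\sigma$ is constant along any path in the $(t,E)$ plane on which the localization bound is uniform (compare Ref. [20]). Equation (3.3) with $\Lambda=\mathbb R^2$, together with $\sum_jB_j^\dagger B_j=P$, shows that a given $E$ is almost surely not an eigenvalue. Therefore $\Pi$ converges strongly, almost surely, along any convergent sequence of parameters. Since $1_xP$ is Hilbert-Schmidt, each block $1_x\Pi1_y$ converges in $S_3$.

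Now apply (3.11) to the difference of two projections. Dominated convergence shows that $\mathbb E\operatorname{Tr}(\Pi-U\Pi U^\dagger)^3$ is continuous along the path. It is an integer, so the claim follows. In particular, $\sigma$ is constant on any compact interval of localized energies. This proves the last sentence of the theorem.

On the lowest and highest plateaus, move $E$ outside the spectrum. This gives $\sigma=0$ and $\sigma=N$, in both (a) and (b).

For $0<k<N$, move $E$ to the midpoint of $E_k(t)$ and $E_{k+1}(t)$. Then increase the tunneling $t'$ from $t$, keeping $E$ at the midpoint. The width $E_{k+1}-E_k$ starts at $2\epsilon$ or more, and is 4-Lipschitz in $t'$. So it is at least $\epsilon$ for $t'\le t+\epsilon/4$, and at least $g(\epsilon/4)$ afterwards. Since $g$ is increasing, the localization bound of case (a) holds uniformly along the path, with a smaller $\epsilon$ and a larger $T$.

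Stop when $e_{k+1}-e_k>4$. The spectrum lies within distance 1 of the $e_j$, and $E$ lies within distance 1 of $(e_k+e_{k+1})/2$. So $E$ is in a spectral gap, which stays open as the disorder is scaled to zero. During this scaling $\Pi$ is norm continuous, and it ends as the projection on $k$ filled Landau levels. Hence $\sigma=k$, and the theorem is proved. ∎

## IV. NETWORK MODEL

The network of Ref. [1] is a square array of saddle points. We realize it microscopically by adding to every layer the nonrandom potential

$$W(x)=w_0(\cos2\pi x_1+\cos2\pi x_2),\qquad w_0\ge2.$$

The saddles of $W$ are the midpoints of the edges of $\mathbb Z^2$. We now attach the variables $\omega_{a,i}$ to the saddles $i$. The $u_i$ form a periodic Lipschitz partition of unity with compact supports, and $u_i=1$ within distance $1/4$ of saddle $i$.

Let $\mu_{k,i}$ be the $k$th eigenvalue of $\mathrm{diag}(\omega_{1,i},\dots,\omega_{N,i})+h$. This matrix is an Anderson chain of $N$ sites. The law of $\mu_{k,i}$ has an interval as its support, so its median is unique.

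**Proposition.** *The theorem holds for this model, with $E_c$ the median of $\omega_{a,i}$ and*

$$E_k(t)=\text{median of }\mu_{k,i}.\tag{4.1}$$

*Proof.* On the edge through saddle $i$ we have $W\ge0$. Within distance $1/4$ of the saddle, $\lambda_k=W+\mu_{k,i}\ge\mu_{k,i}$. On the rest of the edge $W\ge2$, so $\lambda_k\ge e_k+1\ge\mu_{k,i}$.

A path in $\{\lambda_k<E\}$ can therefore meet this edge only if $\mu_{k,i}<E$. These events are independent for different edges. For $E$ below the median their probability is less than $1/2$. The faces visited by the path then lie in one cluster of subcritical bond percolation, for which connection probabilities decay exponentially [21].

The same argument on the dual edges, where $W\le0$, treats $\{\lambda_k>E\}$ for $E$ above the median. This supplies the decay used in Lemma 3. Equation (2.1) is unchanged. Equation (1.3) holds because the larger and smaller of two samples have medians strictly above and below $E_c$.

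In Sec. III, the constants $\kappa$ and $b$, the energy range, and the level spacing required at the end of the path all increase by fixed amounts. Equation (3.4) acquires the term $\sum_jB_j^\dagger WB_j$, to which (3.3) applies as well. At the last step $W$ is scaled to zero together with the disorder. Nothing else changes. ∎

Equation (4.1) says that on a plateau *the Hall conductance is the median number of levels of the Anderson chain below the Fermi energy*.

At $t=0$ the $\mu_{k,i}$ are order statistics, whose medians increase strictly with $k$. So in this geometry all $N-1$ intermediate plateaus keep a width of order $\Gamma$ as $t\to0$ within regime (a).

For two layers and uniform disorder, $\mu_2<E$ means that $E-\omega_1$ and $E-\omega_2$ are positive with product greater than $t^2$. Setting the probability of this event to $1/2$ gives $E_1=-E_2$ and, as long as $E_2\le1$,

$$(1+E_2)^2=2+t^2+2t^2\ln\frac{1+E_2}{t}.$$

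The splitting thus tends to $2(\sqrt2-1)\Gamma$ as $t\to0$. The same geometry has a single limiting transition in regime (b).

## V. SUMMARY AND DISCUSSION

For smooth uncorrelated disorder in the strong field limit, we have proved that $N$ coupled layers show every Hall plateau from $0$ to $N$ at any fixed $t>0$. The extended energies converge to $N$ distinct percolation thresholds. In this limit, both a collapse to one energy and an extended band of finite width are excluded.

For two layers, in physical units:

- If $t\ge52\kappa\,t_*\ln(R_c/\ell)$, there is a localized $\sigma_{xy}=e^2/h$ plateau of width at least of order $\Gamma$.
- If $t\le t_*/\ln^5(R_c/\ell)$, all extended energies lie in one window of width $o(\Gamma)$.

This establishes the scale proposed by Gramada and Raikh from both sides. It also shows that the limits $t\to0$ and $\ell\to0$ do not commute. A two-channel network with weak mixing is naturally compared with the second regime. A small or unresolved splitting there is consistent with a large splitting at $t_*\ll t\ll\Gamma$.

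Several questions remain open. We do not show that each window contains only one extended energy at fixed $\ell$, and we obtain no localization length exponent. We do not treat short-range scatterers. Finally, we do not decide whether arbitrarily small tunneling splits the transition at a fixed field. The theorem shows that any critical coupling $t_c$ of the kind discussed by Sørensen and MacDonald is at most of order $\Gamma(\ell/R_c)\ln(R_c/\ell)$.
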